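\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\overline{\mathbb B}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bal}{Bal}

\begin{document}
\title{Riesz equilibrium on a ball in a repulsive field:\\ the shell conjecture in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimal Riesz $s$-energy problem on the unit ball of $\R^d$, $\max(0,d-2)<s<d$, in the field of a repulsive point charge on the axis of the ball. Dragnev, Orive, Saff and Wielonsky conjectured that the equilibrium measure is supported on the whole ball or on a shell, and proved this for $d=1$. We prove the conjecture for all $d$. It holds for every field that is a convex nonincreasing function of $|x|^2$, and the exponent $2$ cannot be raised. We also extend their main theorem, on monotone signed equilibrium measures, to all dimensions, with the exact order of vanishing at the inner boundary. For fields with a continuous signed equilibrium ratio we give a necessary and sufficient condition for the supports to be shells. For the point charge we determine the inner radius by convergent series, and find its asymptotics at both ends of the range.
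\end{abstract}

\section{Introduction}
Let $\BB$ be the closed unit ball of $\R^d$, and let $Q$ be a lower semicontinuous external field on $\BB$, finite on a set of positive capacity. The equilibrium measure $\om_Q$ is the unique probability measure on $\BB$ that minimizes
$$
I(\mu)+2\int Q\,d\mu,\qquad I(\mu)=\int U^\mu d\mu,\qquad U^\mu(x)=\int\frac{d\mu(y)}{|x-y|^s}.
$$
We assume throughout that
$$
d\ge1,\qquad \max(0,d-2)<s<d,\qquad \alpha:=d-s\in(0,2).
$$
Our main example is the field of a charge $\gamma>0$ at height $h\ge0$ above the center,
\begin{equation}\label{field}
Q(x)=\gamma\,(|x|^2+h^2)^{-s/2}.
\end{equation}

This problem was studied by Bilogliadov \cite{B} and by Dragnev, Orive, Saff and Wielonsky \cite{DOSW2}. The support of $\om_Q$ is the whole ball as long as $\gamma$ does not exceed a critical value $\gamma_+$. The \emph{shell conjecture} \cite[Conjecture 3.5]{DOSW2} asserts that for larger $\gamma$ it is a shell $\{r\le|x|\le1\}$ with $0<r<1$.

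The conjecture is proved in \cite{DOSW2} for $d=1$, as a consequence of the main result of that paper, Theorem 6.9. There the signed equilibrium measure of $[-1,1]$ is assumed to have an even continuous density whose quotient by the unweighted equilibrium density increases with $|x|$. The conclusion is that the support consists of two symmetric intervals and, under a $C^1$ assumption, that the density vanishes at the inner endpoints. The proof uses the fact that a one-dimensional shell has two components. For $d\ge2$ the conjecture is recorded as open in \cite{OW}, where the Coulomb kernel is treated. It is known that a radial field convex in $|x|$ gives a shell \cite[Theorem I.1]{B}, but (\ref{field}) is not convex when $h>0$. A recent radial problem in which the support is a ball is solved in \cite{CDLO}.

We settle the conjecture and then describe the equilibrium measure. Section \ref{Prelim} contains the preliminaries, including a formula for the balayage onto a shell.

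In Section \ref{Conj} we prove the conjecture in all dimensions (Corollary \ref{cor-shell}). The proof is short: in a gap of the support, a radial potential is a convex function of $|x|^2$, and so is (\ref{field}). Convexity in the gaps and the substitution $t=x^2$ are classical for the logarithmic kernel on the line \cite[Section IV.1]{ST}. The squared radius is also used in \cite{CMSVW}, to decide when the support is a sphere.

In Section \ref{Mono} we extend \cite[Theorem 6.9]{DOSW2} to all $d$ (Theorem \ref{thm-mono}). No continuity is needed for the support to be a shell, continuity suffices for the density to vanish at the inner boundary, and differentiability gives the exact order $1-\alpha/2$. As in \cite{DOSW2}, we use the iterated balayage of Kuijlaars and Dragnev \cite{KD}.

In Section \ref{Iff} we replace the monotonicity assumption by a condition that is both necessary and sufficient (Theorem \ref{thm-iff}). The idea of varying the total mass and following the nested supports is due to Buyarov and Rakhmanov \cite{BR}.

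In Section \ref{Point} we return to (\ref{field}) and compute the inner radius (Theorem \ref{thm-point}), a question raised for $d=1$ in \cite[Remark 6.12]{DOSW2}. The answer is given by geometrically convergent series; we do not obtain a closed form.

\section{Preliminaries}\label{Prelim}
We set
$$
n=d/2,\qquad a=\alpha/2\in(0,1),\qquad \beta=s/2=n-a,\qquad c=\pi^{-1}\sin\pi a .
$$
Radial functions and measures are identified with their images under $t=|x|^2$. Thus $\BB=[0,1]$, and $K_b:=[b,1]$ is the shell of inner radius $\sqrt b$. Densities are taken with respect to $dt$, and $\|\nu\|$ is the total variation of $\nu$. The unweighted equilibrium measure of $\BB$ is
$$
d\om=\frac{t^{n-1}(1-t)^{-a}}{B(n,1-a)}\,dt,\qquad U^\om=W:=\frac{\Gamma(a)\Gamma(1+\beta)}{\Gamma(n)}\ \text{ on }\BB .
$$
The density of a measure with respect to $\om$ will be called its \emph{ratio}. Since $U^\om$ is continuous, a measure with bounded ratio has a continuous potential.

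For a radial measure, $U^\mu(t)=\int k(t,\tau)\,d\mu(\tau)$, where $k$ is the spherical mean of the kernel. It is symmetric, and for $\tau\le t$ (see e.g.\ \cite{CMSVW})
\begin{equation}\label{kernel}
k(t,\tau)=t^{-\beta}{}_2F_1(\beta,1-a;n;\tau/t)=\sum_{j\ge0}e_j\,\tau^jt^{-\beta-j},\qquad
e_j=\frac{(\beta)_j(1-a)_j}{(n)_j\,j!}>0 .
\end{equation}
Note that $e_j\asymp j^{-\alpha}$ as $j\to\infty$.

Among probability measures of finite energy, $\om_Q$ is characterized by the Frostman inequalities
\begin{equation}\label{Frost}
U^{\om_Q}+Q\ge F\ \text{ q.e.\ on }\BB,\qquad U^{\om_Q}+Q\le F\ \text{ on }\supp\om_Q,
\end{equation}
where $F$ is a constant. If $Q$ is continuous or $Q=|x|^{-s}$, then $\gamma\mapsto\om_{\gamma Q}$ is weak-* continuous on $[0,\infty)$, because by lower semicontinuity every limit point minimizes the limiting energy. The \emph{signed equilibrium measure} is the signed measure $\eta$ on $\BB$, of finite energy and total mass $1$, for which $U^\eta+Q$ is constant q.e.\ on $\BB$. It is unique when it exists.

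We use the following facts from \cite[Chapters I and IV]{L}. The energy is the square of a norm, in which the positive measures of finite energy form a complete cone. If $\lambda,\nu\ge0$, $I(\lambda)<\infty$ and $U^\lambda\le U^\nu$ holds $\lambda$-a.e., then it holds everywhere (the domination principle; for $d=1$, embed $\R$ in $\R^2$). The balayage $\Bal(\nu,K)$ onto a closed set $K$ is linear in $\nu$ and preserves the potential q.e.\ on $K$. For $\nu\ge0$ it is positive and increases neither the potential nor the mass. It obeys the superposition principle, and $\Bal(\Bal(\nu,K'),K)=\Bal(\nu,K)$ for $K\subset K'$. Finally, if compact sets $K^i$ decrease to a set $K$ of positive capacity and $\nu$ has finite energy, then $\Bal(\nu,K^i)\to\Bal(\nu,K)$ weak-* \cite[Lemma 2.7]{DOSW2}.

The first lemma is a version of the comparison principle of \cite{KD} and \cite[Lemma 3.15]{DOSW1} in which the total mass is left free.

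\begin{lemma}\label{comp}
Let $\sigma$ be a signed measure of finite energy on a compact set $K$. There is a unique positive measure $\mu$ on $K$, of finite energy, such that
$$
U^\mu\ge U^\sigma\ \text{ q.e.\ on }K,\qquad U^\mu=U^\sigma\quad\mu\text{-a.e.}
$$
It satisfies $\mu\le\sigma^+$, equals $\sigma$ if $\sigma\ge0$, and depends continuously on $\sigma$ in the energy norm.
\end{lemma}

\begin{proof}
Let $\mu$ minimize $I(\mu-\sigma)$ over the closed convex set $\{0\le\mu\le\sigma^+\}$. Varying $\mu$ gives $U^\mu\le U^\sigma$ $\mu$-a.e., and $U^\mu\ge U^\sigma$ $(\sigma^+-\mu)$-a.e. The second inequality reads $U^{\sigma^+-\mu}\le U^{\sigma^-}$, so it holds everywhere by domination. Hence $\mu$ satisfies the two conditions. These are the variational inequalities for the projection of $\sigma$ onto the cone of positive measures on $K$, and the other assertions follow.
\end{proof}

We average the formulas of M.~Riesz \cite[pp.\ 121--122]{L} over spheres, using the fact that the mean of $|x-y|^{-d}$ is $t^{1-n}/(t-\tau)$ when $|x|^2=t>\tau=|y|^2$. The balayage of a unit mass at $\tau<b$ onto $[b,\infty)$, and that of a unit mass at $v>1$ onto $\BB$, are then
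\begin{equation}\label{PR}
P\delta_\tau=c\Big(\frac{b-\tau}{t-b}\Big)^a\frac{dt}{t-\tau},\qquad
R\delta_v=c\Big(\frac{v-1}{1-t}\Big)^a\Big(\frac tv\Big)^{n-1}\frac{dt}{v-t}.
\end{equation}
The operators $P$ and $R$ extend to measures by superposition. In particular, if $\rho=t^{n-1}G(t)\,dt$ is a finite positive measure on $(b,\infty)$, $0\le b<1$, then the ratio of $\Bal(\rho,\BB)$ on $(b,1)$ is $B(n,1-a)\,SG$, where
$$
SG(t)=(1-t)^aG(t)+c\int_1^\infty\frac{(v-1)^aG(v)}{v-t}\,dv .
$$

\begin{lemma}\label{lem-S}
(i) If $G$ is nonincreasing, so is $SG$.\\
(ii) If $G(t)=\int_{(0,\infty)} e^{-\lambda t}d\varrho(\lambda)$ for $t>b$, with $\varrho\ge0$, then
$$
SG(t)=\sum_{j\ge0}\frac{(1-t)^j}{\Gamma(j+1-a)}\int\lambda^{j-a}e^{-\lambda}d\varrho(\lambda),\qquad b<t<1 .
$$
\end{lemma}

\begin{proof}
(i) This is the computation of \cite[Lemma 3.3]{DOSW2}. It suffices to treat the indicator function of $(b,v_0)$. The case $v_0\le1$ is clear. For $v_0>1$,
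$$
(SG)'(t)=-a(1-t)^{a-1}+c\int_1^{v_0}\frac{(v-1)^a}{(v-t)^2}\,dv,
$$
which increases with $v_0$ and vanishes for $v_0=\infty$.

(ii) It suffices to take $G=e^{-\lambda t}$. With $\eps=1-t$, the claim becomes
$$
\eps^a+c\int_0^\infty\frac{w^ae^{-\lambda(w+\eps)}}{w+\eps}\,dw=e^{-\lambda\eps}\sum_{j\ge0}\frac{\lambda^{j-a}\eps^j}{\Gamma(j+1-a)} .
$$
Both sides have $\lambda$-derivative $\lambda^{-a-1}e^{-\lambda\eps}/\Gamma(-a)$, and both tend to $\eps^a$ as $\lambda\to\infty$.
\end{proof}

We now sweep onto a shell by Schwarz's alternating method; compare the Fredholm equation of \cite[Theorem II.9]{B}. Fix $0<b<1$. For a measure $\nu$ on $[0,b)$, let $H\nu=R\big((P\nu)|_{(1,\infty)}\big)$ and $T\nu=(H\nu)|_{[0,b)}$. The density of $H\nu$ on $(0,1)$ is
\begin{equation}\label{H}
\frac{c^2\,t^{n-1}}{(1-t)^{a}}\int(b-\tau)^a\int_1^\infty\Big(\frac{v-1}{v-b}\Big)^a\frac{v^{1-n}\,dv}{(v-\tau)(v-t)}\,d\nu(\tau).
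\end{equation}
The substitution $w=(t-b)/(b-\tau)$ in (\ref{PR}) gives
$$
\|T\|\le\sup_\tau P\delta_\tau((1,\infty))= c\int_{(1-b)/b}^\infty\frac{w^{-a}\,dw}{1+w}<1 .
$$
For a finite signed measure $\sigma$ on $[0,1]$ we may therefore define
\begin{equation}\label{ell}
\tilde\sigma=\sum_{j\ge0}T^j\big(\sigma|_{[0,b)}\big),\qquad
\ell_b(\sigma)=\int_{[0,b)}(b-\tau)^{a-1}d\tilde\sigma(\tau),
\end{equation}
where $\ell_b(\sigma)$ is finite if $\sigma$ has a bounded density near $b$. We also introduce the probability measures
$$
\pi_\delta(dw)=c\,\delta^{1-a}\frac{w^{a-1}\,dw}{w+\delta}\quad\text{on }(0,\infty),\qquad\delta>0 .
$$
They concentrate at $0$ as $\delta\to0$, and their densities are $O(\delta^{1-a})$ away from $0$.

\begin{proposition}\label{prop-bal}
Let $\sigma$ be a finite signed measure on $[0,1]$ with no mass at $b$ or $1$.\\
(i) We have $\Bal(\sigma,K_b)=(\sigma+H\tilde\sigma+P\tilde\sigma)|_{(b,1)}$.\\
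(ii) If $\sigma$ is positive, nonzero and carried by $[0,b)$, then the ratio of $\Bal(\sigma,K_b)$ on $(b,1)$ is a power series in $1-t$ with positive coefficients.\\
(iii) Let $\sigma$ have a density that is bounded near $b$. Let $\xi$ be the density of $\sigma+H\tilde\sigma$, extended by $0$ to $t<0$. Then the density $f$ of $\Bal(\sigma,K_b)$ is
\begin{equation}\label{edge}
f(b+\delta)=c\,\ell_b(\sigma)\,\delta^{-a}+\xi(b+\delta)-\int_0^\infty\xi(b-w)\,\pi_\delta(dw).
\end{equation}
In particular, $f$ is bounded near $b$ if and only if $\ell_b(\sigma)=0$. This last assertion remains true if a point mass at $0$ is added to $\sigma$.
\end{proposition}

\begin{proof}
(i) Sweeping $\tilde\sigma$ onto $[b,\infty)$, then onto $\BB$, and then onto $K_b$, we get
$$
\Bal(\tilde\sigma,K_b)=(P\tilde\sigma+H\tilde\sigma)|_{(b,1)}+\Bal(T\tilde\sigma,K_b).
$$
It remains to use $\tilde\sigma-T\tilde\sigma=\sigma|_{[0,b)}$.

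(ii) By (i), $\Bal(\sigma,K_b)$ is the restriction of $\Bal(P\tilde\sigma,\BB)$ to $(b,1)$. Here $\tilde\sigma\ge0$, and $P\tilde\sigma=t^{n-1}G\,dt$ with
$$
G(t)=c\,(t-b)^{-a}\sum_{j\ge0}t^{-n-j}\int(b-\tau)^a\tau^j\,d\tilde\sigma(\tau).
$$
This function is completely monotone on $(b,\infty)$ and tends to $0$ at infinity. By Bernstein's theorem, Lemma \ref{lem-S} (ii) applies.

(iii) On $[0,b)$ we have $\tilde\sigma=\sigma+H\tilde\sigma$. So the density of $P\tilde\sigma$ at $b+\delta$ is $c\,\delta^{-a}\int w^a\xi(b-w)(w+\delta)^{-1}dw$. Formula (\ref{edge}) follows from
\begin{equation}\label{split}
\frac{w^a}{w+\delta}=w^{a-1}-\delta\,\frac{w^{a-1}}{w+\delta}.
\end{equation}
Its last two terms are bounded as $\delta\to0$. For the final assertion, note that the density of $P\delta_0$ at $b+\delta$ is $c\,b^{a-1}\delta^{-a}+O(\delta^{1-a})$.
\end{proof}

\section{Proof of the shell conjecture for all $d\ge1$}\label{Conj}

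\begin{theorem}\label{thm-convex}
Let $Q(x)=q(|x|^2)$, where $q:[0,1]\to(-\infty,\infty]$ is continuous, and is finite and convex on $(0,1]$. Then $\supp\om_Q$ is an interval in the variable $t$. If $q$ is also nonincreasing, then $\supp\om_Q=K_b$ for some $0\le b<1$.
\end{theorem}

\begin{proof}
Let $\mu=\om_Q$, which is radial by uniqueness, and let $u=U^\mu+q-F$. Suppose that $t_1<t_2$ lie in $\supp\mu$ and that $\mu((t_1,t_2))=0$. Then $t_1>0$, since $\mu$ has no atom at the origin. By (\ref{kernel}), for $t_1\le t\le t_2$,
$$
U^\mu(t)=\sum_{j\ge0}e_j\,t^{-\beta-j}\int_{[0,t_1]}\tau^j\,d\mu(\tau)+\sum_{j\ge0}e_j\,t^{j}\int_{[t_2,1]}\tau^{-\beta-j}\,d\mu(\tau).
$$
All terms are convex in $t$, and some are strictly convex. By (\ref{Frost}), $u(t_1)\le0$ and $u(t_2)\le0$. Hence $u<0$ on $(t_1,t_2)$, which contradicts (\ref{Frost}). So the support is an interval $[b,b']$.

Now let $q$ be nonincreasing. If $b'<1$, then $U^\mu$ is strictly decreasing on $[b',1]$, so $u<0$ on $(b',1]$, which is impossible. If $b=b'=1$, then $U^\mu(t)=\sum e_jt^j$ on $[0,1]$. Its derivative tends to $+\infty$ as $t\uparrow1$, because $e_j\asymp j^{-\alpha}$ and $\alpha<2$. The difference quotients of $q$ are bounded near $1$. Hence $u(t)<u(1)\le0$ for $t$ close to $1$, which is again impossible.
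\end{proof}

The function $q(t)=\gamma(t+h^2)^{-\beta}$ is convex and decreasing, so we obtain the conjecture.

\begin{corollary}\label{cor-shell}
Let $d\ge1$, $\max(0,d-2)<s<d$, $h\ge0$ and $\gamma>0$. In the field (\ref{field}), the support of $\om_Q$ is either $\BB$ or a shell $\{r\le|x|\le1\}$ with $0<r<1$.
\end{corollary}

The same conclusion holds for any finite positive distribution of charges on the axis. A radially decreasing field need not give a shell, and the exponent $2$ in Theorem \ref{thm-convex} is optimal.

\begin{proposition}
Let $\theta>0$. The support in the field $-\gamma|x|^{2\theta}$ is of the form $K_b$ for every $\gamma>0$ if and only if $\theta\le1$.
\end{proposition}

\begin{proof}
For $\theta\le1$, apply Theorem \ref{thm-convex}. Let $\theta>1$, and suppose that each equilibrium measure $\mu_\gamma$ has a support $K_{b(\gamma)}$. If $b=b(\gamma)>0$, then (\ref{kernel}) and (\ref{Frost}) give
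$$
e_1b\le U^{\mu_\gamma}(b)-U^{\mu_\gamma}(0)\le\gamma b^\theta,\qquad\text{so that}\quad b^{\theta-1}\ge e_1/\gamma .
$$
If $b(\gamma)=0$, then $\mu_\gamma$ is the signed equilibrium measure. It therefore equals $\om+\gamma\nu$, for a fixed signed measure $\nu\ne0$ of total mass zero. So the set of $\gamma\ge0$ with $b(\gamma)=0$ is bounded. At its supremum $\gamma_c$ we still have $U^{\mu_{\gamma_c}}=F+\gamma_ct^\theta$ a.e.\ on $[0,1]$.

On the other hand, letting $\gamma\downarrow\gamma_c$ in the lower bound for $b(\gamma)$ shows that $\mu_{\gamma_c}$ vanishes near the origin. Hence $U^{\mu_{\gamma_c}}(t)-U^{\mu_{\gamma_c}}(0)\ge e_1t$ for small $t$. This is a contradiction.
\end{proof}

\section{The case of a monotone signed equilibrium measure}\label{Mono}

\begin{theorem}\label{thm-mono}
Let $Q$ be a radial field whose signed equilibrium measure is $\eta=\psi\om$, with $\psi$ nondecreasing on $(0,1)$. If $\eta\ge0$, then $\om_Q=\eta$. Otherwise the following hold.\\
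(i) There is $b\in(0,1)$ such that $\supp\om_Q=K_b$ and $\om_Q=p\,\om$ on $K_b$, where
$$
p(t)=\psi(t)-\sum_{j\ge0}\varphi_j(1-t)^j,\qquad b<t<1,\qquad\varphi_j>0\ \text{ for }j\ge1 .
$$
In particular, $p$ is strictly increasing.\\
(ii) We have $p(b+)=\psi(b+)-\psi(b-)$. So the density vanishes at the inner boundary if and only if $\psi$ is continuous at $b$.\\
(iii) If $\psi$ is differentiable at $b$, then $p(t)\sim M(t-b)^{1-\alpha/2}$ as $t\downarrow b$, with $0<M<\infty$.
\end{theorem}

\begin{proof}
The case $\eta\ge0$ follows from (\ref{Frost}), so assume that $\eta$ is not positive. Let $\mu=\om_Q$. Choose $\kappa\in\R$ so that $\sigma=\eta-\kappa\om$ satisfies $U^\sigma=F-Q$ q.e.\ on $\BB$. By Lemma \ref{comp},
\begin{equation}\label{key}
\supp\mu\subset K_b\quad\Longrightarrow\quad\mu\le\Bal(\sigma,K_b)^+,
\end{equation}
and $\mu=\Bal(\sigma,K_b)$ if moreover this balayage is positive. In particular $\mu\le\sigma^+$, so $\mu$ is absolutely continuous. Also $\sigma^-\ne0$, for otherwise $\mu=\sigma$, and comparing masses gives $\eta=\mu\ge0$.

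(i) We iterate the balayage while keeping the constant $F$ fixed, so that no correction of the mass is needed. Start with $b_0=0$ and $\sigma_0=\sigma$. Suppose that $\supp\mu\subset K_{b_i}$, and that $\sigma_i=\Bal(\sigma,K_{b_i})$ has a nondecreasing ratio $p_i$ on $(b_i,1)$. By (\ref{key}), $\sigma_i^+\ne0$. Put
$$
b_{i+1}=\inf\{t>b_i:\ p_i(t)>0\}<1 .
$$
Then $\supp\mu\subset K_{b_{i+1}}$, and $\sigma_{i+1}=\sigma_i^+-\Bal(\sigma_i^-,K_{b_{i+1}})$. By Proposition \ref{prop-bal} (ii), $p_{i+1}=p_i-\Phi_i$ on $(b_{i+1},1)$, where $\Phi_i$ is a power series in $1-t$ with nonnegative coefficients. Thus $p_{i+1}$ is nondecreasing, and the construction continues. The coefficients of $\Phi_0$ are positive, and $b_1>0$.

Let $b=\lim b_i$. Since $\supp\mu\subset K_b$ and $\mu$ is absolutely continuous, $b<1$. On $(b,1)$ the functions $p_i$ are positive, and they decrease to
$$
p=\psi-\kappa-\sum_i\Phi_i\ge0 .
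$$
The measures $\sigma_i$ converge weak-* to $\Bal(\sigma,K_b)$, which is absolutely continuous by Proposition \ref{prop-bal} (i). Its ratio is therefore $p$, so it is positive and equals $\mu$. As $p$ is strictly increasing, the support is all of $K_b$.

(ii) Since $0\le p\le\psi-\kappa$, the density $f$ of $\mu$ is bounded near $b$. So $\ell_b(\sigma)=0$, and (\ref{edge}) gives $f(b+)=\xi(b+)-\xi(b-)$. By (\ref{H}), $H\tilde\sigma$ has a smooth density near $b$, and the claim follows.

(iii) Now $\xi$ is differentiable at $b$. The function $D(w)=(\xi(b)-\xi(b-w))/w$ tends to $\xi'(b)$ as $w\to0$, and equals $\xi(b)/w$ for $w>b$. By (\ref{edge}) and (\ref{split}),
\begin{align*}
f(b+\delta)&=\xi(b+\delta)-\xi(b)+\int wD(w)\,\pi_\delta(dw)\\
&=c\,\delta^{1-a}\int_0^\infty w^{a-1}D(w)\,dw+\Big[\xi(b+\delta)-\xi(b)-\delta\int D\,d\pi_\delta\Big].
\end{align*}
The bracket is $o(\delta)$, whereas $p(b+\delta)\ge\varphi_1\delta$ by (i). Hence the coefficient of $\delta^{1-a}$ is positive.
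\end{proof}

\section{The case of a general continuous ratio}\label{Iff}
Let $\psi$ be any continuous function on $[0,1]$, and let $Q=-U^{\psi\om}$. Up to an additive constant, these are the fields whose signed equilibrium measure has a ratio continuous on $[0,1]$. With $\ell_b$ as in (\ref{ell}), define
$$
\M(b)=\frac{\ell_b(\psi\om)}{\ell_b(\om)},\qquad0<b<1 .
$$
Since $\ell_b$ is a positive functional, $\M(b)$ is a weighted mean of $\psi$ over $[0,b]$. In particular $\M$ is bounded and $\M(0+)=\psi(0)$. The kernel in (\ref{H}) is continuous in $(b,\tau,t)$, apart from the factor in front, and the series (\ref{ell}) converges locally uniformly in $b$. So $\M$ is continuous.

\begin{theorem}\label{thm-iff}
The following are equivalent.\\
(i) For every $\gamma>0$, the support of $\om_{\gamma Q}$ is $K_b$ for some $0\le b<1$.\\
(ii) The function $\M$ is nondecreasing on $(0,1)$.
\end{theorem}

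\begin{proof}
For $\kappa\in\R$ let $\sigma^\kappa=(\psi-\kappa)\om$. Let $\mu^\kappa$ be the measure given by Lemma \ref{comp} for $\sigma^\kappa$ and $K=\BB$, and put $u^\kappa=U^{\mu^\kappa}-U^{\sigma^\kappa}$. By (\ref{Frost}), the measures $\om_{\gamma Q}$ with $\gamma>0$ are exactly the nonzero $\mu^\kappa$, normalized to mass $1$. Each $\mu^\kappa\le(\sigma^\kappa)^+$ has bounded ratio, so $u^\kappa$ is continuous, nonnegative on $\BB$, and zero on $\supp\mu^\kappa$. The map $\kappa\mapsto\mu^\kappa$ is weak-* continuous. For $\kappa<\kappa'$, the domination principle gives $U^{\mu^{\kappa'}}\le U^{\mu^\kappa}\le U^{\mu^{\kappa'}+(\kappa'-\kappa)\om}$. Hence
\begin{equation}\label{lip}
0\le u^{\kappa'}-u^\kappa\le(\kappa'-\kappa)W\quad\text{on }\BB .
\end{equation}

\emph{(i) implies (ii).} Fix $b\in(0,1)$ and consider the closed sets
$$
\{\kappa:\ \supp\mu^\kappa\subset K_b\},\qquad\{\kappa:\ u^\kappa=0\text{ on }K_b\}.
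$$
The first contains every $\kappa\ge\max\psi$, and the second every $\kappa\le\min\psi$. By (i) they cover $\R$, so they intersect. For $\kappa$ in the intersection, $\Bal(\sigma^\kappa,K_b)=\mu^\kappa$ has bounded ratio. Thus $\ell_b(\sigma^\kappa)=0$, that is, $\kappa=\M(b)$. So the intersection is exactly $\{\M(b)\}$.

Suppose that $b_1<b_2$ and $\kappa:=\M(b_2)<\M(b_1)$. Then $\supp\mu^\kappa\subset K_{b_2}\subset K_{b_1}$, and $u^\kappa=0$ on $K_{b_1}$ by (\ref{lip}). Hence $\kappa=\M(b_1)$, a contradiction.

\emph{(ii) implies (i).} Let $\mu_b=\Bal(\sigma^{\M(b)},K_b)$, with ratio $p_b$. We show that $\mu_b=\mu^{\M(b)}$. Since $\ell_b(\sigma^{\M(b)})=0$, and the function $\xi$ in (\ref{edge}) is jointly continuous in $b$ and $t$, the function $p_b(t)$ extends continuously to $\{0<b\le t<1\}$, with $p_b(b)=0$. By Proposition \ref{prop-bal} (ii) it is also bounded near $t=1$, locally uniformly in $b$.

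For $b'>b$ put $\vartheta=\mu_b|_{(b,b')}$. Then $\|\vartheta\|=o(b'-b)$ as $b'\downarrow b$, and
\begin{equation}\label{step}
\mu_{b'}=\mu_b-\vartheta+\Bal(\vartheta,K_{b'})-(\M(b')-\M(b))\Bal(\om,K_{b'}).
\end{equation}

Fix $t>b$. By Proposition \ref{prop-bal} (i), the ratio of $\Bal(\vartheta,K_{b'})$ at $t$ is $O(\|\vartheta\|)$, and that of $\Bal(\om,K_{b'})$ is at least $1$. Hence the continuous function $b\mapsto p_b(t)+\M(b)$ has nonpositive upper right derivative on $(0,t)$. It is therefore nonincreasing on $(0,t]$, and
\begin{equation}\label{lower}
p_b(t)\ge\M(t)-\M(b)\ge0 .
\end{equation}
If $\M(t)=\M(b)$, the right derivative vanishes on $[b,t)$, and so $p_b(t)=0$. Thus $\mu_b$ is positive, and its support is the closure of $\{\M>\M(b)\}$.

Next fix $0<t<b$, and let $u_b=U^{\mu_b}-U^{\sigma^{\M(b)}}$. By (\ref{step}),
$$
u_{b'}(t)-u_b(t)=U^{\Bal(\vartheta,K_{b'})}(t)-U^\vartheta(t)+(\M(b')-\M(b))\big(W-U^{\Bal(\om,K_{b'})}(t)\big).
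$$
The first two terms are $O(\|\vartheta\|)$, and the last is nonnegative. By dominated convergence, $b\mapsto u_b(t)$ is continuous on $[t,1)$. It is therefore nondecreasing there, and it vanishes at $b=t$. So $u_b\ge0$ on $\BB$, and $\mu_b=\mu^{\M(b)}$ by Lemma \ref{comp}.

It remains to treat the numbers $\kappa$ that are not values of $\M$. Letting $b\to0$ gives $u^{\psi(0)}=0$ on $\BB$, hence $\mu^{\psi(0)}=\sigma^{\psi(0)}$, and then $\psi\ge\M$ by (\ref{lower}). So if $\kappa<\M$ on $(0,1)$, then $\mu^\kappa=\sigma^\kappa$ has full support. Letting $b\to1$ shows that $\mu^{\sup\M}$ is carried by $\{1\}$. Being absolutely continuous, it is zero, and so is $\mu^\kappa$ for every larger $\kappa$. In all cases $\supp\mu^\kappa$ is the closure of $\{\M>\kappa\}$, which proves (i).
\end{proof}

\section{The case of a repulsive point charge}\label{Point}
We return to (\ref{field}). For $h>0$, the function $(t+h^2)^{-\beta}$ is the potential of the measure $t^{n-1}G\,dt$ on $(0,\infty)$, where $G=h^{\alpha}(t+h^2)^{-n-a}/B(n,a)$; see \cite[Lemma 3.11]{DOSW1}. By Lemma \ref{lem-S} (ii), its balayage onto $\BB$ is $\nu_h=\chi\om$, with
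\begin{equation}\label{chi}
\chi(t)=\frac{h^\alpha}{W(1+h^2)^n}\;{}_2F_1\Big(1,n;1-a;\frac{1-t}{1+h^2}\Big).
\end{equation}
The signed equilibrium measure is $(1+\gamma\|\nu_h\|-\gamma\chi)\om$. As in \cite[Theorem 3.4]{DOSW2}, it is positive, and thus equal to $\om_Q$, exactly when
$$
\gamma\le\gamma_+:=(\chi(0)-\|\nu_h\|)^{-1}.
$$
For $h=0$ we set $\nu_0=\delta_0$ and $\gamma_+=0$. We write $m_b(\sigma)$ for the total mass of $\Bal(\sigma,K_b)$. Like $\ell_b(\sigma)$, it is a geometrically convergent series of explicit integrals, by Proposition \ref{prop-bal} (i).

\begin{theorem}\label{thm-point}
Let $h\ge0$ and $\gamma>\gamma_+$. Then $\supp\om_Q=\{r\le|x|\le1\}$ with $0<r<1$, and the following hold.

(i) The density of $\om_Q$ with respect to Lebesgue measure is
$$
(1-|x|^2)^{-\alpha/2}\Big(A_0-\sum_{j\ge1}A_j(1-|x|^2)^j\Big),\qquad r<|x|<1,
$$
with all $A_j>0$. It is asymptotic to a positive multiple of $(|x|-r)^{1-\alpha/2}$ as $|x|\downarrow r$.

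(ii) The map $\gamma\mapsto r$ is an increasing homeomorphism from $(\gamma_+,\infty)$ onto $(0,1)$. With $b=r^2$, its inverse and the equilibrium measure are given by
\begin{equation}\label{radius}
\frac1\gamma=\frac{\ell_b(\nu_h)}{\ell_b(\om)}\,m_b(\om)-m_b(\nu_h),\qquad
\om_Q=\gamma\Bal\Big(\frac{\ell_b(\nu_h)}{\ell_b(\om)}\,\om-\nu_h,\,K_b\Big).
\end{equation}

(iii) As $\gamma\downarrow\gamma_+$,
$$
r^2\sim\Big(1+\frac\alpha d\Big)\frac{\gamma-\gamma_+}{\gamma_+^2\,|\chi'(0)|}\quad\text{if }h>0,\qquad
r^d\sim\frac{B(n,1-a)}{B(n,a)}\,\gamma\quad\text{if }h=0 .
$$

(iv) As $\gamma\to\infty$,
$$
\gamma\,(1-r)^{2-\alpha}\to(1+h^2)^{1+\beta}\,\frac{\Gamma(n)\Gamma(a)\Gamma(2-\alpha)}{\Gamma(1+\beta)\,B(\frac12,1-a)} .
$$
\end{theorem}

\begin{proof}
(i) For $h>0$ this follows from Theorem \ref{thm-mono} and (\ref{chi}).

Let $h=0$. By Corollary \ref{cor-shell} the support is $K_b$, and $b>0$ because $Q(0)=\infty$. Choose $\eps<b$ with $\gamma\eps^{-\beta}>F$. Let $\rho$ be the average of the measures $\Bal(\delta_0,[v,\infty))$ with respect to $n\eps^{-n}v^{n-1}dv$ on $(0,\eps)$. By (\ref{PR}), $\rho=t^{n-1}G\,dt$ with
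$$
G(t)=\frac{cn}{\eps^nt^n}\int_0^{\min(t,\eps)}\frac{v^{n+a-1}}{(t-v)^a}\,dv=\frac{cn}{\eps^n}\int_0^{\min(1,\eps/t)}\frac{\theta^{n+a-1}}{(1-\theta)^a}\,d\theta .
$$
So $G$ is bounded and nonincreasing, and it is completely monotone on $(\eps,\infty)$. The field $\tilde Q=\gamma U^\rho$ equals $Q$ for $t\ge\eps$. It is radially nonincreasing, being a convolution of two such functions, so it exceeds $F$ for $t<\eps$. By (\ref{Frost}), $\om_{\tilde Q}=\om_Q$, and this is not the signed equilibrium measure of $\tilde Q$. By Lemma \ref{lem-S}, the ratio of the latter is nondecreasing, and on $(\eps,1)$ it is a constant minus a power series in $1-t$ with positive coefficients. Now apply Theorem \ref{thm-mono} to $\tilde Q$.

(ii) By (\ref{Frost}), $\om_Q=\Bal(A\om-\gamma\nu_h,K_b)$ with $A=F/W$. Its density is bounded near $b$ and its mass is $1$, so
\begin{equation}\label{two}
A\,\ell_b(\om)=\gamma\,\ell_b(\nu_h),\qquad A\,m_b(\om)-\gamma\,m_b(\nu_h)=1 .
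\end{equation}
This gives (\ref{radius}). In particular, $\gamma\mapsto b(\gamma)$ is injective on $[\gamma_+,\infty)$, where $b(\gamma_+)=0$.

By (i), the ratio $p_\gamma$ of $\om_Q$ is concave and positive on $(b(\gamma),1)$. Suppose that $\gamma_i\to\gamma$ and $b(\gamma_i)\to b'$. By weak-* continuity, $b'\le b(\gamma)$, and $p_\gamma$ agrees a.e.\ on $(b',1)$ with a concave function. That function is nonnegative and not identically zero, so it is positive on $(b',1)$. Hence $b(\gamma)=b'$. Thus $b(\gamma)$ is continuous, and therefore increasing.

Suppose that $b(\gamma)\le b^*<1$ for all $\gamma$. Concavity gives $p_\gamma(t)\ge p_\gamma(1)(t-b^*)$ on $(b^*,1)$. As the mass is $1$, the numbers $p_\gamma(1)=\sup p_\gamma$ are bounded, and so are the potentials $U^{\om_Q}$. But $U^{\om_Q}=F-Q$ on $K_{b^*}$, where the oscillation of $Q$ tends to infinity with $\gamma$. Hence $b(\gamma)\to1$.

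(iii) For $b\le1/2$, (\ref{H}) shows that $T\nu$ has density $O(b^a\|\nu\|t^{n-1})$. With $V=|\sigma|([0,b))$, it follows that
$$
\ell_b(\sigma)=\int_{[0,b)}(b-\tau)^{a-1}d\sigma+O(b^{n+2a-1}V),\qquad m_b(\sigma)=\sigma([0,1])+O(V).
$$
For $h=0$ this gives $\ell_b(\om)/\ell_b(\delta_0)\sim b^nB(n,a)/B(n,1-a)$ and $m_b(\om)\to1$. Since $m_b(\delta_0)\le1$, the claim follows from (\ref{radius}).

For $h>0$ let $\psi=A-\gamma\chi=\psi(0)+\gamma|\chi'(0)|t+O(t^2)$. The first equation in (\ref{two}) becomes
$$
\psi(0)\big(B(n,a)+o(1)\big)+\gamma|\chi'(0)|\,b\,\big(B(n+1,a)+o(1)\big)=0 .
$$
So $\psi(0)\sim-\gamma_+|\chi'(0)|\,b\,n/(n+a)$. The second equation then gives $A-\gamma\|\nu_h\|=1+O(b^{n+1})$, that is, $\psi(0)=1-\gamma/\gamma_++o(b)$. Comparing the two expressions for $\psi(0)$ proves the claim.

(iv) Let $\eps=(1-b)/2\sim1-r$, and write $t=1-\eps+\eps x$, $\tau=1-\eps+\eps y$ with $x,y\in[-1,1]$. Let $\mu^*_\gamma$ be the image of $\om_Q$ on $[-1,1]$. Put $k_0(x)=\Gamma(1-\alpha)|x|^{\alpha-1}$ if $\alpha\ne1$, and $k_0(x)=-\log|x|$ if $\alpha=1$. The connection formulas for ${}_2F_1$ at the point $1$ \cite[\S15.8]{DLMF}, applied to (\ref{kernel}), give uniformly in $x$ and $y$
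$$
k(t,\tau)=C(\eps)+\Lambda\,\eps^{\alpha-1}\Big(k_0(x-y)+o(1)\big(1+|k_0(x-y)|\big)\Big),\qquad\Lambda=\frac{\Gamma(n)}{\Gamma(\beta)\Gamma(1-a)},
$$
where $C(\eps)$ is a constant.

Let $C_j$ be the monic orthogonal polynomials for the weight $\varpi(x)=(1-x^2)^{-a}$ on $[-1,1]$. The integral $\int|k_0(x-y)|\varpi(x)\,dx$ is bounded in $y\in[-1,1]$. For $j\ge1$ we have the identity of P\'olya and Szeg\H{o} \cite{PS} (for $\alpha=1$, the classical one for Chebyshev polynomials),
$$
\int_{-1}^1k_0(x-y)\,C_j(x)\varpi(x)\,dx=\lambda_jC_j(y),\qquad\lambda_j=\frac{\pi\,\Gamma(j+1-\alpha)}{j!\,\sin\pi a}>0 .
$$
Integrate the equality $U^{\om_Q}+Q=F$ on $K_b$ against $C_j\varpi\,dx$, $j\ge1$. The constants drop out, and we get
$$
\lambda_j\int C_j\,d\mu^*_\gamma+o(1)=Y_\gamma\Big(\int x\,C_j\varpi\,dx+o(1)\Big),\qquad Y_\gamma=\frac{\beta\,\gamma\,\eps^{2-\alpha}}{\Lambda\,(1+h^2)^{1+\beta}} .
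$$
The case $j=1$ shows that $Y_\gamma$ is bounded. Along any sequence with $Y_\gamma\to Y$, all the moments of $\mu_\gamma^*$ converge, and
$$
\mu^*_\gamma\to\Big(\frac1Z+\frac Y{\lambda_1}x\Big)\varpi\,dx\quad\text{weak-*},\qquad Z=\int\varpi\,dx=B(\tfrac12,1-a).
$$
By (i), the density of $\mu_\gamma^*$ multiplied by $(1-x)^at^{1-n}$ is nonnegative and nondecreasing, and $t\to1$ uniformly. Hence $(1+x)^{-a}(1/Z+Yx/\lambda_1)$ is nonnegative and nondecreasing on $(-1,1)$. Letting $x\downarrow-1$ forces $Y=\lambda_1/Z$. Since $\Lambda\lambda_1/\beta=\Gamma(n)\Gamma(a)\Gamma(2-\alpha)/\Gamma(1+\beta)$, this proves (iv).
\end{proof}

\begin{remark}
The proof of (iv) also gives the limiting profile: $\mu^*_\gamma$ converges weak-* to $Z^{-1}(1+x)^{1-a}(1-x)^{-a}dx$. For $d=1$ and $s\to0$, the constants in (iii) and (iv) agree with those obtained from the radius $r^2=(\gamma^2-(2\gamma+1)h^2)/(1+\gamma)^2$ found for the logarithmic kernel in \cite[Section 5]{DOSW2}.
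\end{remark}

\end{document}
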